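\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
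\textbf{\large The $B^{2/7}$ law for electron--hole matter in a strong magnetic field}
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the binding energy of bulk electron--hole matter in a strong magnetic field. Take two species of fermions with opposite charges and arbitrary finite masses, interacting by Coulomb forces in a constant field $B$. When $B$ becomes large, the ground state energy per pair in the thermodynamic limit is asymptotic to $-e_*B^{2/7}$, where $e_*$ is given by a one-dimensional variational problem. This proves the power law predicted by Keldysh and Onishchenko in 1976. The coefficient $e_*$ is strictly larger than that of the homogeneous liquid.
\end{abstract}

\tableofcontents

\section{Introduction}

A strong magnetic field $B$ confines a charged particle to a tube of radius $B^{-1/2}$ and leaves it free along the field lines. Coulomb forces are much more effective in this geometry. The binding energy of a single hydrogen atom already grows like $(\ln B)^2$ \cite{AHS}, and bulk matter is expected to bind far more strongly. For nuclei of infinite mass, Ruderman \cite{Ru} argued that the atoms form chains with an energy of order $B^{2/5}$ per atom; see the review \cite{Lai}.

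Such a chain needs positive charges which stay in place. For holes in a semiconductor, for positrons, and in sufficiently large fields even for protons, the zero point motion cannot be neglected. The resulting two-component quantum plasma was studied by Keldysh and Onishchenko \cite{KO}. Their reasoning can be summarized as follows:
\begin{enumerate}
\item Assume that the particles form a homogeneous neutral liquid of density $n$ in the lowest Landau level. The kinetic energy per particle is then of order $n^2/B^2$;
\item Compute the correlation energy in the random phase approximation. It is of order $-n^{1/4}$ per particle;
\item Neglect the exchange energy and all other terms of perturbation theory;
\item Minimize over $n$. This gives $n\sim B^{8/7}$ and an energy per particle of order $-B^{2/7}$.
\end{enumerate}
The first step excludes chains, layers and all other inhomogeneous states from the start. The validity of the second one in this regime has been questioned \cite{SO}.

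In this paper we start from the full many-body Hamiltonian, take the thermodynamic limit first, and prove that the energy per pair is $-(e_*+o(1))B^{2/7}$. The precise statement is Theorem \ref{main}. Thus the exponent of \cite{KO} is correct, and so is the local form of the correlation energy. {\it The assumption of homogeneity, however, gives the wrong coefficient.} A modulation of the density along the field lowers the energy at leading order, and $e_*$ is given by a one-dimensional nonlinear problem for orthonormal functions, of the type studied by Gontier, Lewin and Nazar \cite{GLN}.

To our knowledge, neither an upper nor a lower bound of order $B^{2/7}$ has been proved before. The strong field theory of Lieb, Solovej and Yngvason \cite{LSY1,LSY2} concerns a fixed number of static nuclei. The stability theorem of \cite{LLS} includes the field energy, and the thermodynamic limit in \cite{HLS} is taken at a fixed field. The closest rigorous results are the laws of Foldy and Dyson for charged bosons without a field \cite{Fo,CLY,LS1,LS2,So}, where a correlation energy of order $n^{1/4}$ also occurs. Their sharp forms are proved by Bogoliubov's method, which rests on local condensation. We have no condensate, and work in configuration space instead.

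We use several known devices: the decomposition of the Coulomb potential of Fefferman and de la Llave \cite{FL}, the sliding localization of Conlon, Lieb and Yau \cite{CLY}, and the splitting of the particles into two groups as in \cite{LL,LY}. The idea of reducing fluctuations by conditioning on a random sample is familiar from other fields, see \cite{RT}. Our trial state has the form proposed for the electron gas by Gaskell \cite{Ga}, and we evaluate its energy with Stein's method \cite{St}.

\section{The mathematical model}

We write $x=(y,z)\in\R^2\times\R$ and ${\bf a}(x)=\frac12(-y_2,y_1,0)$. There are $N_\pm$ spin $\frac12$ fermions of charge $\pm1$ and mass $m_\pm\in(0,\infty)$, and $s_j\in\{+,-\}$ is the charge of particle $j$. We put
$$N=N_++N_-,\quad \kappa_\pm=\frac1{2m_\pm},\quad \kappa_j=\kappa_{s_j},\quad \kappa=\kappa_++\kappa_-,\quad \vartheta_\pm=\frac{\kappa_\pm}{\kappa}.$$
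The Hamiltonian is
\begin{equation}\label{HB}
H_B=\sum_{j=1}^N\kappa_j\big[\boldsymbol\sigma_j\cdot(-i\nabla_j-s_jB\,{\bf a}(x_j))\big]^2+\sum_{i<j}\frac{s_is_j}{|x_i-x_j|},
\end{equation}
defined as a quadratic form on wave functions which are antisymmetric within each species. Let $E(N_+,N_-;B)$ be the bottom of its spectrum. Two compactly supported trial states can be moved far apart by magnetic translations, so $E$ is subadditive in $(N_+,N_-)$. Hence the energy per pair
\begin{equation}\label{eB}
e(B):=\lim_{n\to\infty}\frac{E(n,n;B)}{n}=\inf_{n\ge1}\frac{E(n,n;B)}{n}
\end{equation}
is well defined.

The Pauli operator of a particle of charge $s$ equals $-\partial_z^2+D_s$. Here $D_s$ acts on $L^2(\R^2;\mathbb C^2)$ and has spectrum $\{0,2B,4B,\dots\}$. The projection $\Pi_s$ onto its kernel, the lowest Landau level, has constant density $B/2\pi$. Throughout, $\partial_j$ means $\partial/\partial z_j$.

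\subsection{The effective one-dimensional problem}

Let $f(t)=t-\ln(1+t)$. For $\rho=(\rho_+,\rho_-)\in[0,\infty)^2$ we define
\begin{align}
U_{k,\omega}(\rho)&=\sum_{s=\pm}\frac{2\kappa_sk^2\rho_s}{\omega^2+\kappa_s^2k^4},\nonumber\\
F_k(\rho)&=\int_0^\infty\frac{d\omega}{2\pi}\int_{\R^2}\frac{dq}{(2\pi)^2}\,f\Big(\frac{4\pi U_{k,\omega}(\rho)}{|q|^2+k^2}\Big),\qquad F(\rho)=\int_\R\frac{dk}{2\pi}F_k(\rho).\label{defF}
\end{align}
Since $f(t)\le\min(t,t^2)$, the integral over $\omega$ is at most $C_\rho\min(|\xi|^{-2},|\xi|^{-4}k^{-2})$, where $\xi=(q,k)$. This is integrable over $\R^3$. Thus $F$ is finite and continuous, and by scaling it is homogeneous of degree $5/4$. We set
$$I:=F(1,1).$$
Next, for operators $0\le\gamma\le1$ on $L^2(\R)$ with density $\rho_\gamma$ and with $0<\tr(1-\partial_z^2)\gamma<\infty$, define
\begin{equation}\label{cstar}
-c_*:=\inf_\gamma\frac{\tr(-\partial_z^2\gamma)-\int_\R\rho_\gamma^{5/4}}{\tr\gamma},\qquad
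e_*:=c_*\,\frac{I^{8/7}}{(2\pi)^{2/7}\kappa^{1/7}}.
\end{equation}
A dilation shows that for every $g>0$
\begin{equation}\label{dil}
\inf_\gamma\frac{\kappa\tr(-\partial_z^2\gamma)-g\int\rho_\gamma^{5/4}}{\tr\gamma}=-c_*\,g^{8/7}\kappa^{-1/7}.
\end{equation}
A homogeneous Fermi sea of density $\rho$ gives the quotient in \eqref{cstar} the value $\frac{\pi^2}3\rho^2-\rho^{1/4}$. The minimum of this function is attained at $\rho_0=(3/8\pi^2)^{4/7}$ and equals $-c_{\rm hom}$, where
$$c_{\rm hom}=\frac78\Big(\frac{3}{8\pi^2}\Big)^{1/7}.$$

\begin{proposition}\label{oneD}
{\rm (i)}. We have $c_{\rm hom}<c_*<\infty$.

{\rm (ii)}. The infimum in \eqref{dil} can be restricted to projections onto the span of finitely many real functions in $C_c^\infty(\R)$.
\end{proposition}

\begin{proof}
(i). Finiteness follows from the Lieb--Thirring inequality $\tr(-\partial_z^2\gamma)\ge c\int\rho_\gamma^3$. The strict inequality is Peierls' instability. Put $k_F=\pi\rho_0$ and, for a real function $\theta$ on $(0,k_F)$,
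$$u_k(z)=\cos\theta(k)\,e^{ikz}+\sin\theta(k)\,e^{i(k-2k_F)z},\quad \gamma(z,z')=\frac1\pi\,{\rm Re}\int_0^{k_F}u_k(z)\overline{u_k(z')}\,dk.$$
By the Bloch decomposition, $\gamma$ is a periodic projection. Its density is $\rho_0+\frac1\pi\cos(2k_Fz)\int\sin2\theta\,dk$. Its kinetic energy per unit length is $\frac{\pi^2}3\rho_0^3+\frac{4k_F}\pi\int(k_F-k)\sin^2\theta\,dk$. Choose $\theta(k)=\tau/(k_F-k)$ if $k_F-k>e^{-\ell}k_F$, and $\theta(k)=0$ otherwise. Compared with $\tau=0$, the energy per unit length changes by
$$\tau^2\Big(\frac{4k_F}{\pi}\,\ell-\frac5{16\pi^2}\rho_0^{-3/4}\ell^2\Big)+o(\tau^2).$$
This is negative if $\ell$ is large and then $\tau$ is small. It remains to multiply $\gamma$ on both sides by a smooth cutoff function of a long interval.

(ii). For $c>0$, add $c\tr\gamma$ to the numerator in \eqref{dil}. The resulting functional is concave, and it does not change if the kernel of $\gamma$ is replaced by its real part. If it takes a negative value, it does so at a real $\gamma$ of finite rank. Such a $\gamma$ is a convex combination of $0$ and of its spectral projections, so the functional is negative at one of these. We then approximate an orthonormal basis of its range in $H^1$.
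\end{proof}

\subsection{The correlation energy of finitely many modes}

For real symmetric matrices $\sE>0$ and $\sW\ge0$ let
\begin{equation}\label{defY}
\sY=\sE^{-1/2}\big(\sE^2+2\sE^{1/2}\sW\sE^{1/2}\big)^{1/2}\sE^{-1/2},\qquad \cB(\sE,\sW)=\tfrac12\tr(\sE+\sW-\sE\sY).
\end{equation}
Then $\sY\ge1$ and $\sY\sE\sY=\sE+2\sW$. It follows that
\begin{align}
\cB(\sE,\sW)&=\tfrac14\tr\,(\sY-1)\sE(\sY-1),\label{B1}\\
-\cB(\sE,\sW)&=\tfrac14\tr\sE(\sY+\sY^{-1}-2)+\tfrac12\tr\sW(\sY^{-1}-1).\label{B2}
\end{align}
The identity $\int_0^\infty\ln\frac{\omega^2+\alpha^2}{\omega^2+\beta^2}\,d\omega=\pi(\alpha-\beta)$ gives a third expression:
\begin{equation}\label{B3}
\cB(\sE,\sW)=\int_0^\infty\frac{d\omega}{2\pi}\,\tr f\Big(\sW^{1/2}\frac{2\sE}{\omega^2+\sE^2}\sW^{1/2}\Big).
\end{equation}
The next lemma, a version of the Golden--Thompson inequality, will control densities which vary arbitrarily across the field.

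\begin{lemma}\label{GT}
Let $U\ge0$ be bounded with compact support in $\R^2$, and let $k\neq0$. Then
$$\tr f\big(U^{1/2}(-\Delta_y+k^2)^{-1}U^{1/2}\big)\le\iint f\Big(\frac{U(y)}{|q|^2+k^2}\Big)\frac{dy\,dq}{(2\pi)^2}.$$
\end{lemma}

\begin{proof}
Put $h=-\Delta_y+k^2$ and $R_\mu=(h+\mu)^{-1}$. The operator $U^{1/2}R_\mu$ is Hilbert--Schmidt, and the resolvent identity gives
$$-\frac d{d\mu}\tr f(U^{1/2}R_\mu U^{1/2})=\tr\big[(h+U+\mu)^{-1}-R_\mu+R_\mu UR_\mu\big].$$
Integrating over $\mu>0$, we see that the left hand side in the lemma equals
$$\int_0^\infty\frac{dt}t\Big\{\tr\big(e^{-t(h+U)}-e^{-th}\big)+\frac{e^{-tk^2}}{4\pi t}\int tU\,dy\Big\}.$$
By the Feynman--Kac formula and Jensen's inequality for the time average along the Brownian bridge, the trace is at most $(4\pi t)^{-1}e^{-tk^2}\int(e^{-tU}-1)\,dy$. We conclude with $(4\pi t)^{-1}=(2\pi)^{-2}\int e^{-t|q|^2}dq$ and with $\int_0^\infty e^{-t\alpha}(e^{-tU}-1+tU)\frac{dt}t=f(U/\alpha)$.
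\end{proof}

\subsection{Scaling and counting of particles}

Put $\lambda=B^{-2/7}$ and measure lengths in units of $\lambda$. Then $\lambda^2H_B$ becomes
\begin{equation}\label{H}
H=T+\lambda\cW[\,|x|^{-1}],\qquad \cW[v]:=\sum_{i<j}s_is_jv(x_i-x_j),
\end{equation}
where $T$ is the kinetic energy in the field $b:=\lambda^{-3/2}$. From now on $D_s$ and $\Pi_s$ refer to this field, and $\lambda<1$. We have to show that the energy per pair of $H$ is $-(e_*+o(1))\lambda$.

A state is a normalized wave function $\psi$ of finite kinetic energy. We denote its expectation values by $\la\cdot\ra$, its one-particle density matrices by $\gamma_\pm$, and their densities by $\rho_\pm$. Errors will be measured by
$$\cN:=\la T\ra+\lambda N.$$
Until the end of Section \ref{seclower}, the constant $C$ depends only on the masses.

We use the magnetic Lieb--Thirring inequality of \cite{LSY2}: for $U\ge0$, the sum of the negative eigenvalues of $-\partial_z^2+D_s-U$ is at least
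\begin{equation}\label{MLT}
-C\int_{\R^3}\big(b\,U^{3/2}+U^{5/2}\big).
\end{equation}
If $W\ge0$ and $U=(W-\lambda)_+$, then $bU^{3/2}+U^{5/2}\le2\lambda^{-3}W^3$. Therefore
\begin{equation}\label{LT}
\Big\la\sum_jW(x_j)\Big\ra\le\cN+C\lambda^{-3}\int W^3,\qquad \int(\lambda\rho_\pm)^{3/2}\le C\cN,
\end{equation}
where the second inequality follows from the first by duality.

We will twice {\it freeze particles with probability $p$}. This means the following. Put each label $j$ into a set $J$, independently with probability $p$. Draw the positions and spins of the particles in $J$ from the marginal of $|\psi|^2$, insert them into $\psi$, and normalize. The result is a random state $\psi'$ of the remaining particles, again antisymmetric within each species. On average, $N_\pm$ and $\la T\ra$ are multiplied by $1-p$, and $\la\cW[v]\ra$ is multiplied by $(1-p)^2$. If the remaining positions are drawn from $|\psi'|^2$, the full configuration has the law $|\psi|^2$ and is independent of $J$.

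\begin{lemma}\label{count}
Let $Q$ be a rectangular box, and let $n(Q+u)$ be the number of particles in $Q+u$. In every state,
$$\frac1{|Q|}\int_{\R^3}\la n(Q+u)^{3/2}\ra\,du\le CN+C|Q|^{1/2}\lambda^{-3/2}\cN.$$
\end{lemma}

\begin{proof}
Tile $\R^3$ with translates of $Q$ and freeze with probability $1/2$. Suppose that a tile contains $n$ particles, of which $n'$ are frozen. Apply \eqref{LT} to $\psi'$, with $W=c\lambda^{3/2}(n'/|Q|)^{1/2}$ on each tile. After averaging we get
$$\cN\ge\lambda^{3/2}|Q|^{-1/2}\sum_{\rm tiles}\big\la\EE_J\big[c\,(n-n')\sqrt{n'}-Cc^3n^{3/2}\big]\big\ra .$$
For $n\ge1$ we have $\EE_J[(n-n')\sqrt{n'}]\ge n^{-1/2}\EE_J[(n-n')n']\ge\frac14(n^{3/2}-n)$. Now take $c$ small and average over the translations of the tiling.
\end{proof}

\section{The interaction at short distances}

For a real function $\zeta$ write $\zeta^\sharp(x)=\int\zeta(x+u)\zeta(u)\,du$. Let $1_r$ be the indicator function of the ball of radius $r$ around the origin. Following \cite{FL}, we write
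\begin{equation}\label{FdL}
\frac1{|x|}=\frac1\pi\int_0^\infty1_r^\sharp(x)\frac{dr}{r^5},\qquad v(x):=\frac1\pi\int_{r_0}^\infty1_r^\sharp(x)\frac{dr}{r^5}.
\end{equation}
In this section we show that the Coulomb potential can be replaced by $v$.

\begin{proposition}\label{UV}
For every $\eps>0$ there is $r_0\in(0,\frac12)$ such that, for all sufficiently small $\lambda$, all $N_\pm$ and all states,
$$\lambda\la\cW[\,|x|^{-1}-v]\ra\ge-\eps\cN.$$
\end{proposition}

The basic tool, here and in the next section, is the identity
\begin{equation}\label{square}
\|\partial_j\psi\|^2=\|(\partial_j-X_j)\psi\|^2-\la\partial_jX_j+X_j^2\ra .
\end{equation}
It holds for every bounded real function $X_j$ which is uniformly Lipschitz in $z_j$. The dependence on all other variables need only be measurable.

\begin{lemma}\label{rankone}
Let $Q$ be a box of length $\ell$ in the $z$ direction. Let $g$ be real with $|g|\le1_Q$ and $\int g(y,z)\,dz=0$ for all $y$. Then for $t,\beta>0$
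$$t\sum_j\|1_Q(x_j)\partial_j\psi\|^2+\beta\Big\la\sum_{i\ne j}s_is_jg(x_i)g(x_j)\Big\ra\ge-2t^{-1/2}\beta^{3/2}\ell\,\la n(Q)^{3/2}\ra.$$
\end{lemma}

\begin{proof}
Put $G(y,z)=\int_{-\infty}^zg(y,z')dz'$, so that $|G|\le\frac\ell21_Q$. Write $n=n(Q)$ and $S=\sum_js_jg(x_j)$. Define $\alpha=\alpha(n)>0$ by $t\alpha+t\alpha^2\ell^2n=\beta$, and let
$$X_j=\alpha\,s_jG(x_j)\,(S-s_jg(x_j)).$$
Where $G(x_j)\ne0$, we have $n=1+\#\{i\ne j:x_i\in Q\}$. So $X_j$ is $G(x_j)$ times a function of the other particles, and
$$\sum_j\partial_jX_j=\alpha\Big(S^2-\sum_jg(x_j)^2\Big),\qquad \sum_jX_j^2\le\alpha^2\ell^2n\,(S^2+1).$$
Use \eqref{square}, restricted to $x_j\in Q$. With $\beta'=t\alpha^2\ell^2n=\beta-t\alpha$, the left hand side in the lemma is at least
$$\la\beta'(S^2-n)-\beta'(S^2+1)\ra\ge-2\la\beta'n\ra .$$
Finally, $\beta'\le\min(\beta,\beta^2\ell^2n/t)\le\beta^{3/2}\ell\,(n/t)^{1/2}$.
\end{proof}

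\begin{proof}[Proof of Proposition \ref{UV}]
We split the radii $r<r_0$ in \eqref{FdL} at the magnetic length $r_1=\lambda^{3/4}$.

First let $r<r_1$. If a ball contains $n_\pm$ particles of charge $\pm$, the sum of $s_is_j$ over the pairs in it is $\frac12[(n_+-n_-)^2-n_+-n_-]\ge-\min(n_+,n_-)$. Hence these radii contribute at least $-\lambda\sum_{s_j=-}U(x_j)$. Here $U=\frac8{3d}1_{\{d<2r_1\}}$, and $d(x)$ is the distance from $x$ to the nearest positive particle. We fix the positive particles and apply \eqref{MLT}:
$$\frac\eps4T-\lambda\sum_{s_j=-}U(x_j)\ge-C_\eps N_+\big(b\lambda^{3/2}r_1^{3/2}+\lambda^{5/2}r_1^{1/2}\big)\ge-2C_\eps\lambda^{9/8}N.$$
So for small $\lambda$ these radii cost at most $\frac\eps2\cN$.

Now let $r_1\le r<r_0$. Let $\tau_k$ be the translation by $2^kr$ along the field, and define
$$\zeta_0=1_r,\qquad \zeta_k=\tfrac12(\zeta_{k-1}+\tau_k\zeta_{k-1}),\qquad g_k=\tfrac12(\zeta_{k-1}-\tau_k\zeta_{k-1}).$$
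Then $2^k\zeta_k=2^k|g_k|$ is the indicator function of a row of $2^k$ disjoint balls. This row fits into a box $Q$ with sides $2r$, $2r$ and $\ell=2^{k+1}r$. By the parallelogram law,
$$1_r^\sharp=\sum_{k=1}^Kg_k^\sharp+\zeta_K^\sharp,\qquad K:=\lceil2\log_2(1/r)\rceil .$$
For the last term we use $\cW[\zeta_K^\sharp]\ge-\frac12\zeta_K^\sharp(0)N\ge-Cr^5N$. For the others we apply Lemma \ref{rankone} to $2^kg_k(\cdot-u)$ with $\beta=8\lambda/(\pi\ell)$, integrate with respect to $du/|Q|$, and use Lemma \ref{count}:
\begin{align*}
t\sum_j\|\partial_j\psi\|^2+\frac\lambda{\pi r^4}\la\cW[g_k^\sharp]\ra
&\ge-Ct^{-1/2}\lambda^{3/2}\ell^{-1/2}\big(N+r\ell^{1/2}\lambda^{-3/2}\cN\big)\\
&\ge-Ct^{-1/2}r^{1/6}\cN .
\end{align*}
In the last step we used $\lambda/\ell\le r^{1/3}$. With $t=r^{1/9}$ this gives $\frac\lambda{\pi r^4}\la\cW[g_k^\sharp]\ra\ge-Cr^{1/9}\cN$. We sum over $k$ and integrate with respect to $dr/r$. The radii between $r_1$ and $r_0$ thus cost at most $C\cN\int_0^{r_0}r^{-8/9}\ln(1/r)\,dr$, which is below $\frac\eps2\cN$ if $r_0$ is small.
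\end{proof}

\section{Reduction of $H$ to the one-dimensional problem}\label{seclower}

Let $\eta(x)=\eta_\perp(y)\eta_\parallel(z)$ be a product of smooth probability densities, supported in $[-a,a]^3$ with $a<1$. We introduce the smoothed empirical densities, their expectations, and a measure of their fluctuations:
$$\mu_s(x)=\lambda\sum_{s_j=s}\eta(x-x_j),\qquad \nu_s=\la\mu_s\ra=\lambda\,\eta*\rho_s,\qquad \Delta(\psi)=\Big\la\int|\mu-\nu|^3\Big\ra .$$
For a pair of functions we write $|\nu|=|\nu_+|+|\nu_-|$. By \eqref{LT},
\begin{equation}\label{nubound}
\int|\nu|+\int|\nu|^{5/4}+\int|\nu|^{3/2}\le C\cN .
\end{equation}
The main result of this section is the following.

\begin{proposition}\label{IR}
Let $\eps,r_0\in(0,\frac12)$. There are $\eta$ and $C_2$ such that, for all sufficiently small $\lambda$, all $N_\pm$ and all states,
$$\sum_j\kappa_j\|\partial_j\psi\|^2+\lambda\la\cW[v]\ra\ge-e_*\lambda\sum_s\vartheta_sN_s-C\eps\cN-C_2\lambda^{-1}\Delta(\psi).$$
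\end{proposition}

The proof takes the next three subsections. We choose the parameters in this order: functions $w$ and $\chi$, a large length $L$, a large number $R$, a small number $\delta$, and finally the small radius $a$ and the function $\eta$. Constants $C_1$ may depend on $\eps,r_0,w,\chi,L$, but not on $R,\delta,a$. Constants $C_2$ may depend on all parameters. No constant depends on $\lambda$, $N_\pm$ or $\psi$.

\subsection{Localization of the interaction}

We use the convention $\hat v(\xi)=\int e^{-i\xi\cdot x}v(x)dx$. From \eqref{FdL},
$$\hat v(\xi)=\frac{16\pi}{|\xi|^2}\int_{r_0|\xi|}^\infty\frac{(\sin t-t\cos t)^2}{t^5}\,dt.$$
Thus $\hat v$ is integrable, and $C_1^{-1}(1+|\xi|)^{-4}\le\hat v(\xi)\le4\pi|\xi|^{-2}$. Choose a continuous function $w$, even in each variable, such that $0\le w\le(1-\eps_0)\hat v$ for some $\eps_0>0$ and $\int(\hat v-w)\le\eps$. We also require that for some $K$ it is supported in the set of $\xi=(q,k)$ with
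\begin{equation}\label{range}
|q_1|,|q_2|\le K,\qquad K^{-1}\le|k|\le K.
\end{equation}
Choose $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$, $\chi\ne0$ and $(1-\|\chi\|_2^6)\int w\le\eps$.

The functions $e_k(z)=L^{-1/2}(\cos kz+\sin kz)$, $k\in\frac{2\pi}L\Z$, are orthonormal on $(0,L)$. Put $\chi_k=\chi(\cdot/L)e_k$. For $(q,k)\in\frac{2\pi}L\Z^3$ obeying \eqref{range}, define
$$t_q(y)=\chi_{q_1}(y_1)\chi_{q_2}(y_2),\quad \Gamma_{q,k}(x)=-k^{-2}t_q(y)\chi_k(z),\quad G_{q,k}=\partial_z\Gamma_{q,k},\quad g_{q,k}=\partial_z^2\Gamma_{q,k}.$$
The potential $v_L=L^{-3}\sum w(q,k)\,g_{q,k}^\sharp$ has the Fourier transform
$$\hat v_L(\xi)=\sum_{q,k}w(q,k)\,\frac{\xi_3^4}{k^4}\,\big|\hat\chi(L(\xi_1-q_1))\,\hat\chi(L(\xi_2-q_2))\,\hat\chi(L(\xi_3-k))\big|^2 .$$
Now $\sum_{n\in\Z}|\hat\chi(t-2\pi n)|^2=\|\chi\|_2^2$, and $\hat\chi$ decays rapidly. Hence $(1+|\xi|)^4(\hat v_L-\|\chi\|_2^6w)$ tends to zero uniformly as $L\to\infty$. For large $L$ we get $\hat v-\hat v_L\ge C_1^{-1}(1+|\xi|)^{-4}\ge C_2^{-1}|\hat\eta|^2$ and $(v-v_L)(0)\le\eps$. Writing $\cW$ in Fourier space and using Jensen's inequality, we obtain
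\begin{equation}\label{neutral}
\lambda\la\cW[v-v_L]\ra\ge(C_2\lambda)^{-1}\int(\nu_+-\nu_-)^2-\eps\lambda N .
\end{equation}

We need three more properties, all valid for large $L$. Since $|k|\ge K^{-1}$, a derivative which falls on $\chi(\cdot/L)$ produces a relative error $O(1/L)$. Therefore, for all real coefficients $c_k$,
\begin{equation}\label{gram}
\Big\|\sum_k\frac{c_k}{k^2}\chi_k'\Big\|^2\le(1+\eps)\sum_k\frac{c_k^2}{k^2},\qquad
\Big\|\sum_k\frac{c_k}{k^2}\chi_k''\Big\|^2\le(1+\eps)\sum_kc_k^2 .
\end{equation}
For the same reason the map $c\mapsto(-\Delta_y+k^2)^{1/2}\sum_qc_q(|q|^2+k^2)^{-1/2}t_q$ has norm at most $1+O(1/L)$. So does its adjoint, and $w\le(1-\eps_0)\hat v$ gives
\begin{equation}\label{dominate}
\sum_qw(q,k)\,|t_q\ra\la t_q|\le4\pi(-\Delta_y+k^2)^{-1}.
\end{equation}
Finally, $F_k(\rho)\le F_{k'}((1+O(1/L))\rho)$ if $|k-k'|\le\pi/L$. By the homogeneity of $F$,
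\begin{equation}\label{riemann}
\sum_kF_k(\rho)\le(1+\eps)L\,F(\rho)\quad\text{for all }\rho .
\end{equation}
We now fix $L$.

Tile $\R^3$ with cubes $Q$ of side $L$ and translate the above functions to each cube. Their supports lie in a smaller concentric cube $Q'$, and $n_Q$ denotes the number of particles in $Q'$. We take $a$ so small that $Q'+[-2a,2a]^3\subset Q$. Then $\lambda n_Q\le\int_Q|\mu|$.

In a given cube we use vectors and matrices indexed by $(q,k,s)$. Let $g_j$ be the vector with components $g_{q,k}(x_j)\delta_{s,s_j}$, and define $G_j$ and $\Gamma_j$ in the same way. Put $S=\sum_jg_j$. Let $\sV\ge0$ be diagonal in $(q,k)$ with the $2\times2$ blocks $(w(q,k)\,ss')_{s,s'}$. Then $\cW[v_L]$ is the average, over all translations of the tiling, of
$$\sum_Q\frac12\Big(S\cdot\sV S-\sum_jg_j\cdot\sV g_j\Big).$$
We fix one tiling. The bounds below do not depend on this choice.

\subsection{Completion of the square in a cube}

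Let $\Omega\subset\R^2$ be the cross section of $Q$, and let $\bar\nu_s(y)$ be the average of $\nu_s(y,\cdot)$ over the length of $Q$. We call $Q$ {\it regular} if
$$\int_Q|\nu|\le R\qquad\text{and}\qquad\int_Q|\nu-\bar\nu|\le a .$$
This is a property of the state. We call a configuration {\it good} for $Q$ if $\int_Q|\mu-\nu|\le a$.

Let $Q$ be regular, and put $\varrho_s=((1+\eps)\bar\nu_s+\delta)1_\Omega$. Let $\sP$ be diagonal in $(k,s)$ with the blocks $(\int\varrho_st_qt_{q'}dy)_{q,q'}$. Let $\sK$ be the diagonal matrix with entries $\kappa_s$, and regard $k^2$ as a diagonal matrix too. The $t_q$ are linearly independent, so the term $\delta$ contributes at least $\delta/C_1$ to $\sP$. Define
$$\sE=k^2\sK,\quad \sW=\sP^{1/2}\sV\sP^{1/2},\quad \sM=k^{-2}\sK\sP,\quad \sA=\tfrac12k^2\,\sP^{-1/2}(\sY-1)\sP^{-1/2}\ge0,$$
with $\sY$ from \eqref{defY}. The relation $\sY\sE\sY=\sE+2\sW$ and \eqref{B1} become
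\begin{equation}\label{riccati}
\sK\sA+\sA\sK+2\sA\sM\sA=\sV,\qquad \tr(\sA\sM\sA\sP)=\cB(\sE,\sW).
\end{equation}
Testing the first equation with a top eigenvector of $\sA$, we find $\|\sA\|\le C_1$.

We now choose the functions in \eqref{square}:
$$\phi_j=\lambda\sum_{Q\ \rm regular}1_{\{\lambda|S-g_j|\le\sqrt a\}}\ \Gamma_j\cdot\sA(S-g_j),\qquad X_j=\partial_j\phi_j .$$
In each term, $S-g_j$ does not depend on $x_j$. Hence $\phi_j$ is smooth in $z_j$, and $|\phi_j|$, $|X_j|$ and $|\partial_jX_j|$ are bounded by $C_1\sqrt a$.

The square in \eqref{square} still contains the kinetic energy of the Fermi sea. Let $\Theta$ be the spectral projection $1(|i\partial_z|\le\eps^{-2}\lambda^{1/2})$, and let $\Theta_j$ be its action on particle $j$. Then
\begin{align*}
\|(\partial_j-X_j)\psi\|=\|e^{\phi_j}\partial_j(e^{-\phi_j}\psi)\|
&\ge e^{-C_1\sqrt a}\,\|\Theta_j\partial_j(e^{-\phi_j}\psi)\|\\
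&\ge\|\Theta_j\partial_j\psi\|-C_1\sqrt{a\lambda},
\end{align*}
because $\|\Theta_j\partial_j\|\le\eps^{-2}\lambda^{1/2}$. Consequently
\begin{equation}\label{fermi}
\sum_j\kappa_j\|(\partial_j-X_j)\psi\|^2\ge\sum_s\kappa_s\tr(-\partial_z^2\Theta\gamma_s)-C_1\sqrt a\,\lambda N .
\end{equation}
What remains of the energy is $\sum_Q\la\cE_Q\ra$, where
$$\cE_Q=\frac\lambda2\Big(S\cdot\sV S-\sum_jg_j\cdot\sV g_j\Big)-\sum_{x_j\in Q}\kappa_j(\partial_jX_j+X_j^2).$$

\begin{lemma}\label{cubes}
We can choose $R$ and $\delta$ such that, for every sufficiently small $a$ and then all sufficiently small $\lambda$,
$$\sum_Q\la\cE_Q\ra\ge-I\sum_s\vartheta_s\int\nu_s^{5/4}-C_1\int|\nu_+-\nu_-|^{5/4}-C\eps\cN-C_2\lambda^{-1}\Delta(\psi).$$
\end{lemma}

\begin{proof}
We distinguish three cases.

1. {\it The cube is not regular.} Then $X_j=0$ for $x_j\in Q$, so $\la\cE_Q\ra\ge-C_1\lambda\la n_Q\ra\ge-C_1\int_Q|\nu|$. By H\"older's inequality and the definition of regularity,
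$$\int_Q|\nu|\le C_1R^{-1/2}\int_Q|\nu|^{3/2}+\frac{RL}a\int_Q|\partial_z\nu| .$$
Moreover $\int|\partial_z\nu|\le2\lambda\sum_j\|\partial_j\psi\|\le C\lambda^{1/2}\cN$. Together these cubes contribute at least $-(C_1R^{-1/2}+C_2\lambda^{1/2})\cN$.

2. {\it The cube is regular, and the configuration is not good.} We use the crude bound $\cE_Q\ge-C_1n_Q$. Since $\int_Q|\mu-\nu|>a$, we have
$$\lambda n_Q\le R+\int_Q|\mu-\nu|\le C_2\int_Q|\mu-\nu|^3 .$$
The total contribution is at least $-C_2\lambda^{-1}\Delta(\psi)$.

3. {\it The cube is regular, and the configuration is good.} For a function $\zeta\in C^1$ supported in $Q'$, we replace the empirical measure successively by $\mu_s$, $\nu_s$ and $\bar\nu_s$. This gives
$$\Big|\lambda\sum_{s_j=s}\zeta(x_j)-\int_Q\zeta\,\bar\nu_s\Big|\le CRa\,\|\zeta\|_{C^1}.$$
Since $\int g_{q,k}\,dz=0$, it follows that $\lambda|S|\le C_1Ra$. So for small $a$ and $\lambda$, all indicator functions belonging to $Q$ in the definition of the $\phi_j$ equal one. We also apply the estimate to products of two modes and use \eqref{gram}. If $a$ is small, the errors are absorbed by the term $\delta$ in $\varrho_s$, and we get
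\begin{equation}\label{empirical}
\lambda\sum_jg_jg_j^{T}\le\sP,\qquad (1+a)\,\lambda\sum_j\kappa_jG_jG_j^{T}\le\sM .
\end{equation}
With sums running over the particles in $Q$, we therefore have
\begin{align*}
\sum_j\kappa_j\partial_jX_j&=\lambda\,S\cdot\sK\sA S-\lambda\sum_jg_j\cdot\sK\sA g_j,\\
\sum_j\kappa_jX_j^2&\le\lambda\,S\cdot\sA\sM\sA S+C_1a^{-1}\lambda^2n_Q .
\end{align*}
By \eqref{riccati} all terms which are quadratic in $S$ cancel, and
\begin{equation}\label{cancel}
\cE_Q\ge-\lambda\sum_jg_j\cdot\sA\sM\sA g_j-C_2\lambda^2n_Q .
\end{equation}

If $\int_Q|\nu|\le\sqrt\delta$, then $\|\sM\|\le C_1\sqrt\delta$, and the first term in \eqref{cancel} is at least $-C_1\sqrt\delta\,\lambda n_Q$.

If $\int_Q|\nu|>\sqrt\delta$, we bound this term from below by $-\cB(\sE,\sW)$, using \eqref{empirical} and \eqref{riccati}. For fixed $k$ and $\omega$, the matrix in \eqref{B3} has the same nonzero eigenvalues as
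$$U^{1/2}\Big(\sum_qw(q,k)|t_q\ra\la t_q|\Big)U^{1/2},\qquad U(y)=U_{k,\omega}(\varrho(y)).$$
Since $f$ is increasing, \eqref{dominate}, Lemma \ref{GT} and \eqref{riemann} give
$$\cB(\sE,\sW)\le\sum_k\int_\Omega F_k(\varrho(y))\,dy\le(1+\eps)\int_QF(\varrho).$$
By continuity and homogeneity, $F(\rho)\le(I+\eps)\sum_s\vartheta_s\rho_s^{5/4}+C_1|\rho_+-\rho_-|^{5/4}$. We insert $\varrho$ and apply Jensen's inequality in $z$:
$$\cB(\sE,\sW)\le(I+C\eps)\sum_s\vartheta_s\int_Q\nu_s^{5/4}+C_1\int_Q|\nu_+-\nu_-|^{5/4}+C_1\delta^{5/4}.$$
Here $\delta^{5/4}\le\sqrt\delta\int_Q|\nu|$.

Now add the three cases, use \eqref{nubound}, and choose $R$ and $\delta$ with $C_1(R^{-1/2}+\sqrt\delta)\le\eps$.
\end{proof}

\subsection{Projection onto the lowest Landau level}

We have $C_1t^{5/4}\le\eps t+C_2t^2$ for $t\ge0$. So for small $\lambda$ the term with $\nu_+-\nu_-$ in Lemma \ref{cubes} is absorbed by \eqref{neutral}. Choose $a$ so small that also the error in \eqref{fermi} is at most $\eps\lambda N$. Then the left hand side in Proposition \ref{IR} is at least
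\begin{equation}\label{onebody}
\sum_s\vartheta_s\Big\{\kappa\tr(-\partial_z^2\Theta\gamma_s)-I\int\nu_s^{5/4}\Big\}-C\eps\cN-C_2\lambda^{-1}\Delta(\psi).
\end{equation}
Fix $s$, and put $\tilde\gamma=\Pi_s\Theta\gamma_s\Theta\Pi_s$ and $\tilde\nu=\lambda\,\eta*\rho_{\tilde\gamma}$. For small $\lambda$ we have $\tr(1-\Pi_s\Theta)\gamma_s\le C\eps^4\lambda^{-1}\la T\ra$. Hence
$$\int|\nu_s-\tilde\nu|\le\lambda\tr|\gamma_s-\tilde\gamma|\le2\lambda\big(N\tr(1-\Pi_s\Theta)\gamma_s\big)^{1/2}\le C\eps^2\cN .$$
Since $\nu_s^{5/4}-\tilde\nu^{5/4}\le\frac54\nu_s^{3/4}|\nu_s-\tilde\nu|^{1/2}$, the Cauchy--Schwarz inequality and \eqref{nubound} give $\int\nu_s^{5/4}\le\int\tilde\nu^{5/4}+C\eps\cN$.

For $y\in\R^2$ define an operator on $L^2(\R)$ by a partial trace over the transverse variable and the spin:
$$\gamma_y=\frac{2\pi}b\tr_\perp\big[\eta_\perp(y-\cdot)^{1/2}\,\tilde\gamma\,\eta_\perp(y-\cdot)^{1/2}\big].$$
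The Pauli principle gives $\tilde\gamma\le\Pi_s$, and therefore $0\le\gamma_y\le1$. Moreover $\frac b{2\pi}\int\gamma_y\,dy=\tr_\perp\tilde\gamma$ and $\tilde\nu(y,\cdot)=\frac{\lambda b}{2\pi}\,\eta_\parallel*\rho_{\gamma_y}$. Up to the error $C\eps\cN$, the expression in braces in \eqref{onebody} is thus at least
$$\frac b{2\pi}\int_{\R^2}dy\,\Big\{\kappa\tr(-\partial_z^2\gamma_y)-I(2\pi)^{-1/4}\lambda^{7/8}\int_\R\rho_{\gamma_y}^{5/4}\Big\}\ge-e_*\lambda N_s ,$$
where we used \eqref{dil}. This proves Proposition \ref{IR}.\qed

\subsection{Removal of the density fluctuations}

In a general state $\Delta(\psi)$ is large; think of a superposition of two distant drops. It becomes small once a few particles are frozen.

\begin{proposition}\label{lower}
For every $\eps>0$ and all sufficiently small $\lambda$, we have $H\ge-(e_*+\eps)\lambda\sum_s\vartheta_sN_s$ for all $N_\pm$.
\end{proposition}

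\begin{proof}
Let $\eps<\frac12$. Take $r_0$ from Proposition \ref{UV} and $\eta$ from Proposition \ref{IR}. Given $\psi$, freeze with probability $\eps$. Let $\mu_s'$ be the smoothed empirical density of the remaining particles, and put
$$\nu'_s(x)=\frac{1-\eps}\eps\,\lambda\sum_{j\in J,\ s_j=s}\eta(x-x_j).$$
In the state $\psi'$ this is a fixed function, so $\Delta(\psi')\le8\la\int|\mu'-\nu'|^3\ra_{\psi'}$. On the other hand, for a fixed full configuration,
$$\mu_s'(x)-\nu_s'(x)=\lambda\sum_{s_j=s}\big(1-\eps^{-1}1_{\{j\in J\}}\big)\eta(x-x_j)$$
is a sum of independent, centered and bounded random variables. Estimating its fourth moment, we see that its third absolute moment is at most $C_2\lambda^3n(x+[-1,1]^3)^{3/2}$. By Lemma \ref{count}, the average of $\Delta(\psi')$ is at most $C_2\lambda^{3/2}\cN$.

Now apply Proposition \ref{IR} to $\psi'$ and average:
$$(1-\eps)\la T\ra+(1-\eps)^2\lambda\la\cW[v]\ra\ge-e_*\lambda\sum_s\vartheta_sN_s-(C\eps+C_2\lambda^{1/2})\cN .$$
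Divide by $(1-\eps)^2$ and add Proposition \ref{UV}. For small $\lambda$ we obtain
\begin{equation}\label{almost}
\la H\ra\ge-e_*\lambda\sum_s\vartheta_sN_s-C\eps\,(\la T\ra+\lambda N).
\end{equation}
This holds for all masses. Using it with doubled masses and with $C\eps\le\frac12$, we get $H\ge\frac14T-C\lambda N$. So every state with $\la H\ra\le0$ has $\la T\ra\le C\lambda N$. We insert this into \eqref{almost} and rename $\eps$.
\end{proof}

\section{A trial state with the same energy}

\begin{proposition}\label{upper}
We have $\limsup_{B\to\infty}B^{-2/7}e(B)\le-e_*$.
\end{proposition}

Fix real orthonormal functions $u_1,\dots,u_M\in C_c^\infty(\R)$ and a filling factor $\theta\in(\frac12,1)$. Put $\varrho=\sum_iu_i^2$ and $\nu=\theta\varrho/2\pi$. We will prove that
\begin{equation}\label{goal}
\limsup_{B\to\infty}B^{-2/7}e(B)\le\frac1M\Big\{\kappa\sum_i\|u_i'\|^2-I\Big(\frac\theta{2\pi}\Big)^{1/4}\int\varrho^{5/4}\Big\}.
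\end{equation}
The proposition then follows from $\theta\to1$, Proposition \ref{oneD}(ii) and \eqref{dil}. The trial state for $H$ will occupy a column with a fixed cross section $\Omega=(0,L)^2$ and a length of order $\lambda^{-1/2}$. In this section, constants and $O$ symbols may depend on everything except $\lambda$, unless we say otherwise. We write $\cD(\sigma,\sigma')=\iint\sigma(x)\sigma'(x')|x-x'|^{-1}dx\,dx'$.

\subsection{Construction of the state}

We first select the modes which will be correlated. Fix $\eps\in(0,1)$.

\begin{lemma}\label{modes}
There are $L$, $t_0$ and a finite dimensional space $\mathcal K_0$ of real functions $g(x,s)$ on $[0,L]^3\times\{+,-\}$ with the following properties. The functions are smooth, vanish on the boundary of the cube, and satisfy $\int g\,dz=0$. For every $\bar\nu\in[0,\max\nu]$ there are an orthonormal basis $(g_\alpha)$ of $\mathcal K_0$ and numbers $t_\alpha\in[0,t_0]$ such that
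\begin{equation}\label{modeenergy}
\sum_\alpha\Big(\frac{E_\alpha}4\,\frac{t_\alpha^2}{1+t_\alpha}-\frac{W_\alpha}2\,\frac{t_\alpha}{1+t_\alpha}\Big)\le-L^3(I\bar\nu^{5/4}-\eps),
\end{equation}
where $E_\alpha=\sum_s\kappa_s\|\partial_zg_\alpha(\cdot,s)\|^2$ and $W_\alpha=\bar\nu\sum_{s,s'}ss'\,\cD(g_\alpha(\cdot,s),g_\alpha(\cdot,s'))$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be spanned, for both species, by the Dirichlet eigenfunctions of the cube with wave vectors $\xi\in\frac\pi L\Z^3\cap[K^{-1},K]^3$. Let $\sE$ and $\sW$ be diagonal in $\xi$, with the $2\times2$ blocks $\kappa_s\xi_3^2\delta_{ss'}$ and $4\pi\bar\nu\,ss'/|\xi|^2$. By \eqref{B3}, $L^{-3}\cB(\sE,\sW)$ is a Riemann sum for a truncation of the integral $F(\bar\nu,\bar\nu)=I\bar\nu^{5/4}$. It exceeds $I\bar\nu^{5/4}-\eps/2$ if first $K$ and then $L$ are large, uniformly in $\bar\nu$.

The subspace $\mathcal K_0\subset\mathcal K$ defined by $\int g\,dz=0$ has codimension at most $C_KL^2$. Let $\sY'-1$ be the compression of $\sY-1$ to $\mathcal K_0$, extended by zero. Both $\sY'-\sY$ and $\sY'^{-1}-\sY^{-1}$ have rank at most $C_KL^2$, and all norms are bounded independently of $L$. So replacing $\sY$ by $\sY'$ changes the right hand side of \eqref{B2} by at most $C_KL^2\le\eps L^3/2$.

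Take for $g_\alpha$ and $t_\alpha$ the eigenfunctions and eigenvalues of $\sY'-1$ on $\mathcal K_0$. This gives \eqref{modeenergy} with $\la g_\alpha,\sW g_\alpha\ra$ in place of $W_\alpha$. Finally $W_\alpha\ge\la g_\alpha,\sW g_\alpha\ra$, since the free Green function dominates the Dirichlet one as a quadratic form.
\end{proof}

For every $l\in\Z$ with $\bar\nu:=\nu(\lambda^{1/2}lL)\ge\eps$, we translate the corresponding $g_\alpha$ to the cube $\Omega\times(lL,(l+1)L)$ and extend them by zero. From now on $\alpha$ labels the modes of all these cubes, and $\nu_\alpha$ is the value of $\bar\nu$ in the cube of $\alpha$. There are $O(\lambda^{-1/2})$ modes.

Next we construct transverse orbitals. Divide $\Omega$ into square cells of side $d=L/\lceil\lambda^{-1/2}\rceil$, so that $bd^2$ is of order $\lambda^{-1/2}$. In each cell place a scaled copy of a fixed finite family of disjoint discs, which covers a fraction larger than $\sqrt\theta$ of the area. For a disc of radius $r$, take the lowest Landau level functions whose angular momentum about its center has modulus less than $\sqrt\theta\,br^2/2$. In each of them, $b/2$ times the squared distance from the center has a Gamma distribution, and the mass outside the radius $\theta^{1/8}r$ is at most $e^{-cbr^2}$. We cut these functions off radially inside the disc and normalize them. They remain orthogonal, and their $D_s$ energy is exponentially small in $\lambda^{-1/2}$. We keep $\lfloor\theta bd^2/2\pi\rfloor$ of them in each cell. For the two species we use complex conjugate orbitals with opposite spins.

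A {\it channel} $c$ consists of a species $s_c$ and one of its orbitals $\varphi_c$. Let $y_c$ be the center of its cell. Each species has $n=\frac{\theta bL^2}{2\pi}(1+O(\lambda^{1/2}))$ channels, and for Lipschitz functions $\zeta$
\begin{equation}\label{orbitals}
\sum_c|\varphi_c|^2\le Cb,\qquad \lambda^{3/2}\sum_{s_c=s}\zeta(y_c)=\frac\theta{2\pi}\int_\Omega\zeta+O(\lambda^{1/2}).
\end{equation}

We put $M$ particles into each channel, with longitudinal coordinates ${\bf z}_c\in\R^M$. Let $\Phi$ be the normalized Slater determinant of the functions $\lambda^{1/4}u_i(\lambda^{1/2}z)$. It has the density $\rho_\Phi(z)=\lambda^{1/2}\varrho(\lambda^{1/2}z)$ and a real density matrix $\gamma_\Phi$. Let $\EE$ be the expectation under which the ${\bf z}_c$ are independent with law $\Phi^2$. Define
$$\xi_{c,\alpha}=\Big(\frac\lambda{\nu_\alpha}\Big)^{1/2}\Big\{\sum_{i=1}^Mg_\alpha(y_c,z_{c,i},s_c)-\int g_\alpha(y_c,z,s_c)\rho_\Phi(z)\,dz\Big\},\qquad S=\sum_c\xi_c ,$$
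and
$$\cF(S)=\exp\Big(-\sum_\alpha t_\alpha h(S_\alpha)\Big),\qquad \psi=\Big(\frac{\cF(S)}{\EE\cF(S)}\Big)^{1/2}\prod_c\Phi({\bf z}_c).$$
Here $h$ is an even function with $h'\in C_c^\infty(\R)$, chosen as follows. Let $\mathbb G_t$ be the probability measure proportional to $e^{-x^2/2-th(x)}dx$, and put
$$\mathfrak p(t)=\mathbb G_t(t^2h'^2),\qquad \mathfrak q(t)=\mathbb G_t(th''-t^2h'^2).$$
Take $h(0)=0$ and $h'(x)=x\zeta(x/R)$, where $0\le\zeta\le1$ is an even cutoff function equal to one near the origin. As $R\to\infty$, we have $\mathfrak p(t)\to t^2/(1+t)$ and $\mathfrak q(t)\to t/(1+t)$ uniformly on $[0,t_0]$. We fix $R$ so large that in each cube
\begin{equation}\label{cubeenergy}
\sum_\alpha\Big(\frac14E_\alpha\mathfrak p(t_\alpha)-\frac12W_\alpha\mathfrak q(t_\alpha)\Big)\le-L^3(I\bar\nu^{5/4}-2\eps).
\end{equation}

The trial state $\Psi$ is the normalized antisymmetrization, within each species, of
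$$\Psi_0=\psi\prod_{c,i}\varphi_c(y_{c,i}).$$
It contains $nM$ pairs. The function $\Psi_0$ is antisymmetric within each channel, and different channels of one species have orthogonal orbitals. Therefore $\la\Psi,H\Psi\ra$ equals $\la\Psi_0,H\Psi_0\ra$ plus exchange terms, one for each pair of identical particles in different channels. The transverse kinetic energy is exponentially small. The other terms must be computed up to $o(\lambda^{-1/2})$.

\subsection{The distribution of the collective variables}

In this subsection and the next, $\la\cdot\ra$ is the expectation with respect to $\psi^2$, and $\partial_\alpha=\partial/\partial S_\alpha$. Each particle meets only the modes of one cube, and $\rho_\Phi=O(\lambda^{1/2})$. Hence
\begin{equation}\label{xi}
\sum_\alpha|\xi_{c,\alpha}|\le C\lambda^{1/2},\qquad \EE|\xi_{c,\alpha}|\le C\lambda .
\end{equation}
Every partial derivative of $\cF$ of order at most three is bounded by $C\cF$. In particular, removing one or two channels from $S$ changes $\cF(S)$ by a factor $1+O(\lambda^{1/2})$, uniformly in the configuration.

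\begin{lemma}\label{stein}
Up to errors $O(\lambda^{1/2})$ which are uniform in $\alpha$ and $\beta$, we have
$$\Big\la\frac{\partial_\alpha\cF}\cF\Big\ra=0,\qquad
\Big\la\frac{\partial_\alpha\cF\,\partial_\beta\cF}{\cF^2}\Big\ra=\delta_{\alpha\beta}\,\mathfrak p(t_\alpha),\qquad
\Big\la\frac{\partial_\alpha\partial_\beta\cF}\cF\Big\ra=-\delta_{\alpha\beta}\,\mathfrak q(t_\alpha).$$
\end{lemma}

\begin{proof}
Suppressing the arguments $y_c$ and $s_c$, the covariance in a Slater determinant is
$$\EE\,\xi_{c,\alpha}\xi_{c,\beta}=\frac\lambda{\sqrt{\nu_\alpha\nu_\beta}}\Big\{\int g_\alpha g_\beta\,\rho_\Phi\,dz-\iint g_\alpha(z)g_\beta(z')\gamma_\Phi(z,z')^2\,dz\,dz'\Big\}.$$
The double integral is $O(\lambda^2)$, because the modes have mean zero in $z$ and $\partial_z\partial_{z'}\gamma_\Phi^2=O(\lambda^2)$. The single integral vanishes for modes of different cubes. With \eqref{orbitals} and the orthonormality of the modes we obtain
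\begin{equation}\label{cov}
\sum_\beta\Big|\sum_c\EE\,\xi_{c,\alpha}\xi_{c,\beta}-\delta_{\alpha\beta}\Big|=O(\lambda^{1/2}).
\end{equation}

Let $\phi$ be a function of at most two of the variables $S_\beta$, bounded together with its first two derivatives. Expand $\phi\cF$ around $S-\xi_c$, which is independent of $\xi_c$. By \eqref{xi},
$$\EE\big[\xi_{c,\alpha}(\phi\cF)(S)\big]=\sum_\beta\EE[\xi_{c,\alpha}\xi_{c,\beta}]\;\EE\big[\partial_\beta(\phi\cF)(S)\big]+O(\lambda^2)\,\EE\cF(S).$$
We sum over the $O(\lambda^{-3/2})$ channels and use \eqref{cov}:
\begin{equation}\label{steinid}
\big\la\partial_\alpha\phi-(S_\alpha+t_\alpha h'(S_\alpha))\,\phi\big\ra=O(\lambda^{1/2}).
\end{equation}

For $u\in C_c^\infty(\R)$ and $t=t_\alpha$, put
$$\phi_u(x)=e^{x^2/2+th(x)}\int_{-\infty}^x\big(u(x')-\mathbb G_t(u)\big)e^{-x'^2/2-th(x')}dx'.$$
Then $\phi_u'-(x+th')\phi_u=u-\mathbb G_t(u)$. Near $\pm\infty$, $\phi_u$ is a multiple of $e^{x^2/2}\int_{|x|}^\infty e^{-x'^2/2}dx'$. So it is bounded with two derivatives, uniformly for $t\in[0,t_0]$. The choice $\phi=\phi_u(S_\alpha)$ in \eqref{steinid} gives $\la u(S_\alpha)\ra=\mathbb G_t(u)+O(\lambda^{1/2})$. We apply this to $u=h'$, $h'^2$ and $h''$, noting that $\mathbb G_t(h')=0$. For $\beta\ne\alpha$, the choice $\phi=\phi_{h'}(S_\alpha)h'(S_\beta)$ gives $\la h'(S_\alpha)h'(S_\beta)\ra=O(\lambda^{1/2})$. The lemma follows.
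\end{proof}

\subsection{Computation of the energy}

{\it The kinetic energy.} Up to normalization, the gradient of $\psi$ in ${\bf z}_c$ is
$$\cF^{1/2}\Big(\nabla\Phi({\bf z}_c)+\frac12\Phi({\bf z}_c)\sum_\alpha\frac{\partial_\alpha\cF}{\cF}\,\nabla\xi_{c,\alpha}\Big)\prod_{c'\ne c}\Phi({\bf z}_{c'}).$$
Both terms in the parentheses have norm $O(\lambda^{1/2})$ in $L^2(d{\bf z}_c)$. So we may evaluate $\cF$ and $\partial_\alpha\cF/\cF$ at $S-\xi_c$, which changes $\|\nabla_c\psi\|^2$ by $O(\lambda^{3/2})$. Then we integrate over ${\bf z}_c$ and use Lemma \ref{stein}. The cross term is $O(\lambda^{3/2})$, since its coefficients are $O(\lambda^{1/2})$. The result is
$$\|\nabla_c\psi\|^2=\lambda\sum_i\|u_i'\|^2+\frac\lambda4\sum_\alpha\frac{\mathfrak p(t_\alpha)}{\nu_\alpha}\int(\partial_zg_\alpha)^2(y_c,z,s_c)\,\rho_\Phi(z)\,dz+O(\lambda^{3/2}).$$
Summing over the channels with \eqref{orbitals}, we get
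\begin{equation}\label{kin}
\la\Psi,T\Psi\ra=n\lambda\kappa\sum_i\|u_i'\|^2+\frac14\sum_\alpha E_\alpha\mathfrak p(t_\alpha)+O(1).
\end{equation}

{\it Exchange terms and pairs in one channel.} For channels $c,c'$ of the same species let
$$J_{cc'}(z)=\iint\frac{(\overline{\varphi_c}\varphi_{c'})(y)\,(\varphi_c\overline{\varphi_{c'}})(y')}{\sqrt{|y-y'|^2+z^2}}\,dy\,dy'.$$
This is nonnegative, because the kernel is positive definite in $y$. By the Cauchy--Schwarz inequality, the exchange term of two particles $i,j$ in the channels $c\ne c'$ is at most $\lambda\la J_{cc'}(z_i-z_j)\ra$ in modulus. For $c=c'$ this expression is exactly their interaction. Under $\psi^2$, the variable $z_i-z_j$ has a density $O(\lambda^{1/2})$, supported in an interval of length $O(\lambda^{-1/2})$. For each species, the sum of all these terms is thus bounded by
$$C\lambda^{3/2}\iint|P(y,y')|^2\ln\Big(2+\frac{\lambda^{-1/2}}{|y-y'|}\Big)dy\,dy',\qquad P(y,y')=\sum_{s_c=s}\varphi_c(y)\overline{\varphi_c(y')}.$$
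Since $|P|\le Cb$ and $\iint|P|^2=n$, this is $O(|\ln\lambda|)$.

{\it The direct energy.} What remains is $\frac\lambda2\sum_{c\ne c'}\la\cD(\sigma_c,\sigma_{c'})\ra$, where
$$\sigma_c(x)=s_c|\varphi_c(y)|^2\sum_i\delta(z-z_{c,i}).$$
Write $\sigma_c=\bar\sigma_c+\tilde\sigma_c$ with $\bar\sigma_c=\EE\sigma_c=s_c|\varphi_c|^2\rho_\Phi$. As $|\varphi_c|^2\le Cb$, the Coulomb potential of $|\bar\sigma_c|$ is everywhere $O(\lambda^{1/2}|\ln\lambda|)$. In particular,
\begin{equation}\label{absD}
\EE|\cD(\tilde\sigma_c,\tilde\sigma_{c'})|=O(\lambda^{1/2}|\ln\lambda|),\qquad c\ne c'.
\end{equation}
By construction $\sum_c\bar\sigma_c=0$, so
$$\sum_{c\ne c'}\cD(\sigma_c,\sigma_{c'})=\sum_{c\ne c'}\cD(\tilde\sigma_c,\tilde\sigma_{c'})-\sum_c\cD(\bar\sigma_c,\bar\sigma_c+2\tilde\sigma_c).$$
The last sum contributes $O(|\ln\lambda|)$ to the energy.

In $\la\cD(\tilde\sigma_c,\tilde\sigma_{c'})\ra$ we expand $\cF(S)$ to second order around $S-\xi_c-\xi_{c'}$. The remainder is $O(\lambda^{3/2})\cF$. The factor $\cD(\tilde\sigma_c,\tilde\sigma_{c'})$ has mean zero in each of the variables ${\bf z}_c$ and ${\bf z}_{c'}$, so only the terms $\xi_{c,\alpha}\xi_{c',\beta}\,\partial_\alpha\partial_\beta\cF$ survive. Lemma \ref{stein}, \eqref{xi} and \eqref{absD} give
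$$\la\cD(\tilde\sigma_c,\tilde\sigma_{c'})\ra=-\sum_\alpha\mathfrak q(t_\alpha)\,\cD(\tau_{c,\alpha},\tau_{c',\alpha})+O(\lambda^2|\ln\lambda|),$$
where $\tau_{c,\alpha}=\EE[\xi_{c,\alpha}\sigma_c]$. There are $O(\lambda^{-3})$ pairs of channels, so the errors again contribute $O(|\ln\lambda|)$ to the energy. Explicitly,
$$\tau_{c,\alpha}=s_c|\varphi_c(y)|^2\Big(\frac\lambda{\nu_\alpha}\Big)^{1/2}\Big\{g_\alpha(y_c,z,s_c)\rho_\Phi(z)-\int g_\alpha(y_c,z',s_c)\gamma_\Phi(z,z')^2dz'\Big\}.$$
The integral is $O(\lambda^{3/2})$ and is supported in an interval of length $O(\lambda^{-1/2})$. Hence $\cD(\tau_{c,\alpha},\tau_{c,\alpha})=O(\lambda^2|\ln\lambda|)$, and the terms with $c=c'$ may be added at a cost $o(1)$.

Consider $\tau_\alpha=\lambda^{1/2}\sum_c\tau_{c,\alpha}$. The integrals contribute a function which tends to zero in $L^{6/5}(\R^3)$, and therefore in Coulomb norm. The other part is bounded and supported in the cube of $\alpha$. By \eqref{orbitals}, its difference from $\nu_\alpha^{1/2}\sum_ss\,g_\alpha(\cdot,s)$ is $O(\lambda^{1/2})$ when tested against any fixed Lipschitz function on the cube. The form $\cD$ is compact on $L^2$ of a cube, so $\cD(\tau_\alpha,\tau_\alpha)=W_\alpha+o(1)$ uniformly in $\alpha$. Altogether,
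\begin{equation}\label{pot}
\lambda\la\Psi,\cW[\,|x|^{-1}]\Psi\ra=-\frac12\sum_\alpha W_\alpha\mathfrak q(t_\alpha)+o(\lambda^{-1/2}).
\end{equation}

\begin{proof}[Proof of Proposition \ref{upper}]
Add \eqref{kin} and \eqref{pot}, and use \eqref{cubeenergy}. The sum over the cubes is a Riemann sum with mesh $\lambda^{1/2}L$. Thus
$$\la\Psi,H\Psi\ra\le n\lambda\kappa\sum_i\|u_i'\|^2-L^2\lambda^{-1/2}\Big(I\int\nu^{5/4}-C_0\eps\Big)+o(\lambda^{-1/2}),$$
where $C_0$ depends only on $I$ and on the support of $\varrho$. By \eqref{eB}, $B^{-2/7}e(B)\le\la\Psi,H\Psi\ra/(\lambda nM)$. Since $\lambda n=\frac\theta{2\pi}L^2\lambda^{-1/2}(1+o(1))$, we obtain \eqref{goal} by letting first $\lambda\to0$ and then $\eps\to0$.
\end{proof}

\section{The main theorem and concluding remarks}

Let us retrace the argument. In \eqref{H} we rescaled $H_B$ so that the screening length is of order one. A unit cube then holds about $\lambda^{-1}$ particles, while the Fermi wavelength is of order $\lambda^{-1/2}$. Proposition \ref{UV} removed the interaction at short distances. In Lemma \ref{cubes}, the interaction at the screening length turned into the local attraction $-I\nu^{5/4}$, and by \eqref{fermi} this left the kinetic energy of the Fermi sea intact. The Pauli principle in the lowest Landau level then led to the one-dimensional problem \eqref{cstar}. Proposition \ref{upper} showed that none of these steps loses anything at leading order.

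In the original units, Propositions \ref{lower}, \ref{upper} and \ref{oneD} read as follows.

\begin{theorem}\label{main}
Fix $m_\pm\in(0,\infty)$, and let $I=F(1,1)$, $c_*$ and $e_*$ be given by \eqref{defF} and \eqref{cstar}.

{\rm (i)}. For every $\eps>0$ there is $B_\eps$ such that, for all $B\ge B_\eps$ and all particle numbers,
$$E(N_+,N_-;B)\ge-(e_*+\eps)\,B^{2/7}\;\frac{m_-N_++m_+N_-}{m_++m_-}.$$

{\rm (ii)}. The ground state energy per pair in the thermodynamic limit obeys
$$\lim_{B\to\infty}\frac{e(B)}{B^{2/7}}=-e_*=-c_*\,\frac{I^{8/7}}{(2\pi)^{2/7}}\Big(\frac{2m_+m_-}{m_++m_-}\Big)^{1/7}.$$

{\rm (iii)}. The universal constant $c_*$ is finite and strictly larger than the value $c_{\rm hom}=\frac78(3/8\pi^2)^{1/7}$ of the homogeneous liquid.
\end{theorem}

For equal masses $m$ the constant $I$ is explicit. In polar coordinates, the angular integral in \eqref{defF} is the mean value of $|\cos|^{-1/2}$ over the sphere, which is $2$. The remaining integral is Foldy's \cite{Fo,LS1}, and one finds
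$$F(\rho)=\frac{32\,\pi^{3/4}}{5\,\Gamma(1/4)^2}\,m^{1/4}(\rho_++\rho_-)^{5/4}.$$

Part (iii) is a statement about energies. We have not shown that the ground states are periodic along the field; for the problem \eqref{cstar} this was conjectured in \cite{GLN}. Our estimates are also not uniform in the mass ratio, so they do not describe the passage to the chains of \cite{Ru} when $m_+$ grows with $B$.

\end{document}
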